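# Limits of discrete groups via fixed sets: a short proof of Kapovich's theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapovich described the limits of discrete, possibly non-faithful, representations of a finitely generated group into a rank one Lie group. We give short proofs of both of his main theorems. They rest on one observation: in the space of unordered pairs of points of $X\cup\partial X$, the fixed sets of subgroups of a discrete group form chains of bounded length. We use no algebraic groups and do not modify the Rips machine. The proofs hold for all negatively pinched Hadamard manifolds, an extension that Kapovich proposed and left open.

## 1. Introduction

Let $X$ be a complete simply connected $n$-manifold with sectional curvature in $[-a^2,-1]$, and let $\bar X=X\cup\partial X$. A group of isometries, discrete or not, is *elementary* if it fixes a point of $\bar X$ or preserves a geodesic line. Throughout, $\Gamma$ is a group with a finite generating set $S=S^{-1}\ni1$.

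**Theorem A.** *Let $\rho_i:\Gamma\to\operatorname{Isom}X$ converge pointwise to $\rho_\infty$, and suppose that the groups $\Gamma_i=\rho_i(\Gamma)$ are discrete and nonelementary. Then $\Gamma_i$ preserves a complete totally geodesic submanifold $Y_i\subset X$, on which it acts with finite kernel $\Phi_i$, and the following hold.*

1. *The group $\Gamma_\infty=\rho_\infty(\Gamma)$ is nonelementary.*
2. *If $\Gamma_\infty$ is not discrete, then $|\Phi_i|\to\infty$, and $Y_i\ne X$ for all large $i$.*
3. *If $\gamma\in\ker\rho_\infty$, then $\rho_i(\gamma)\in\Phi_i$ for all large $i$. Along any subsequence on which $\rho_i(\gamma)\neq1$, the conclusion of (2) holds.*

Now let $\rho_i:\Gamma\to\operatorname{Isom}X_i$ have discrete images $\Gamma_i$, where the $X_i$ are manifolds as above with the same $n$ and $a$. Suppose that the sequence *diverges*:
$$\lambda_i=\inf_{x\in X_i}\max_{s\in S}d(x,\rho_i(s)x)\longrightarrow\infty .$$
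Choose points $o_i$ that realize the infimum up to $1$, and a nonprincipal ultrafilter $\omega$. The ultralimit $T$ of $(X_i,d/\lambda_i,o_i)$ is a real tree, and the limit action $\rho:\Gamma\to\operatorname{Isom}T$ has no global fixed point [K1, Chapter 10]. Arcs are always nondegenerate, and $\Gamma_I$ denotes the pointwise stabilizer of the arc $I$.

Following [K2, Definition 6.2], the action is *semistable* if one can canonically attach an amenable group $\mathbb A_I\le\operatorname{Isom}T$ to each $\Gamma_I$ so that:

- (i) $J\subset I$ implies $\mathbb A_I\le\mathbb A_J$;
- (ii) $\mathbb A_I\cap\rho(\Gamma_I)$ has uniformly bounded index in $\rho(\Gamma_I)$;
- (iii) no element of $\rho(\Gamma)$ conjugates $\mathbb A_I$ onto a proper subgroup of itself;
- (iv) every arc has a subarc $I$ such that $\mathbb A_{I_k}$ is eventually constant whenever $I\supset I_1\supset I_2\supset\cdots$.

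**Theorem B.** *For a divergent sequence as above:*

1. *Every $\rho(\Gamma_I)$ is virtually solvable. In particular, the action of $\rho(\Gamma)$ is small.*
2. *The action is semistable.*
3. *If $\Gamma$ is finitely presented, it splits nontrivially as $A*_EB$ or $A*_E$, where $A,B,E$ are finitely generated and $\rho(E)$ is virtually solvable.*

### Previous results

For faithful representations, the convergent case is due to Chuckrow, Jørgensen, Wielenberg and Martin. The divergent case is due to Morgan–Shalen, Morgan, Bestvina and Paulin, and the splitting to Rips and Bestvina–Feighn. See [K2] for this history.

Without faithfulness, Jørgensen and Klein [JK] treated convergent sequences in $SL(2,\mathbb C)$. Martin [M] treated pinched manifolds under a uniform bound on torsion. More recently, Cavallucci and Sambusetti [CS] studied limits of torsion-free groups on more general spaces.

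When all the manifolds are one rank one symmetric space, Theorems A and B are Kapovich's two main theorems [K2, Theorems 1.4 and 1.6]. In that case $Y_i$ is a symmetric subspace. I know of no other proofs of these theorems.

### What is new

The proofs in [K2] use three substantial tools, and we remove all three.

| Tool in [K2] | Replacement |
|---|---|
| A canonical, monotone algebraic hull for amenable groups, built from the Tits alternative and the structure theory of reductive groups | A dimension count (Lemma 1) |
| The identification of $T$ with a Bruhat–Tits tree over a nonstandard field, with Galois descent of the hull | The same count in an ultraproduct of sets |
| An extension of the Rips machine to semistable actions | A direct reduction to the stable case (Lemmas 6 and 7) |

We also obtain the extension to pinched manifolds. Kapovich noted that smallness extends to this setting, and named the absence of an algebraic hull as the obstacle to extending the rest.

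The idea of letting a chain of conjugates stabilize, used in Lemma 3, is Kapovich's [K2, Lemma 4.2]. The commutator estimate in Lemma 4 is that of Bestvina [Be] and Paulin [P]. No result of [K2] is used.

## 2. Standard facts

We use the following facts; see [BGS], [Bo] and [CDP].

**(S1)** The fixed set in $X$ of a finite group is a nonempty, connected, complete, totally geodesic submanifold. A discrete group that fixes a point of $X$, or three points of $\partial X$, is finite.

**(S2)** A discrete virtually nilpotent group is elementary.

**(S3)** (Margulis lemma [BGS, Theorem 9.5].) There are $\mu>0$ and $c$, depending only on $n$ and $a$, with the following property. A discrete group generated by elements that move a common point by less than $\mu$ has a nilpotent subgroup of index at most $c$. In particular, it is elementary.

**(S4)** If $H\le\operatorname{Isom}X$ fixes $\xi\in\bar X$, then any finitely many elements of $[H,H]$ move some common point of $X$ by less than $\mu$. (If $\xi\in\partial X$, they preserve the horospheres at $\xi$, so their displacements tend to $0$ along a ray to $\xi$.)

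The last fact is needed only for Theorem B(3).

**(S5)** There is a universal constant $D$ such that, if $d(x,g^2x)>d(x,gx)+D$, then $g$ is loxodromic and its axis passes within $d(x,gx)+D$ of $x$. A discrete elementary group that contains a loxodromic element preserves its axis.

## 3. Fixed sets

Let $P(X)$ be the set of unordered pairs $\{u,v\}\subset\bar X$, with $u=v$ allowed. For a set $B$ of isometries, let $F(B)\subset P(X)$ be its common fixed set. Thus $\langle B\rangle$ is elementary if and only if $F(B)\ne\emptyset$. Put $N=n^2+n+5$.

**Lemma 1.** *Let $\Delta\le\operatorname{Isom}X$ be discrete.*

*(a) If $H\le\Delta$ is infinite, the union of the pairs in $F(H)$ has at most two points. Hence $|F(H)|\le3$.*

*(b) A chain of distinct sets of the form $F(B)$, with $B\subset\Delta$, has at most $N$ members.*

*Proof.* (a) If the union contained three points, a finite-index subgroup of $H$ would fix all three, contrary to (S1).

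(b) By taking pointwise stabilizers, write the chain as $F(H_1)\supsetneq\dots\supsetneq F(H_m)$ with $H_1\le\dots\le H_m\le\Delta$. By (a), at most four of the $H_k$ are infinite.

The finite ones have a common fixed point $o\in X$. Polar coordinates at $o$ identify $\bar X$ with the closed unit ball of $V=T_oX$, equivariantly for the stabilizer of $o$. The map
$$\{u,v\}\longmapsto\big(u+v,\ (u-v)\otimes(u-v)\big)$$
is then an equivariant injection of $P(X)$ into $W=V\oplus(V\otimes V)$. For finite $H_k$, the set $F(H_k)$ is therefore the preimage of the linear subspace $W^{H_k}$ of fixed vectors. These subspaces strictly decrease, so there are at most $\dim W+1=n^2+n+1$ of them. ∎

**Lemma 2.** *A discrete nonelementary group $\Delta$ preserves a complete totally geodesic submanifold $Y(\Delta)$ such that the kernel $\Phi(\Delta)$ of its action on $Y(\Delta)$ is finite and contains every elementary normal subgroup of $\Delta$.*

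*Proof.* Every elementary normal subgroup $K$ is finite. Otherwise, by Lemma 1(a), the union of the pairs in $F(K)$ would be a $\Delta$-invariant set of one or two points.

Choose a finite normal subgroup $K_0$ whose fixed set $Y\subset X$ has least dimension. Then $Y$ is $\Delta$-invariant, and the kernel of the action on $Y$ is finite. If $K$ is any finite normal subgroup, so is $KK_0$. Its fixed set lies in $Y$, so it equals $Y$ by minimality. Hence $K$ fixes $Y$ pointwise. ∎

**Lemma 3.** *Let $\Delta$ be discrete, with a finite generating set $R=R^{-1}\ni1$. For $g\in\Delta$ put $C_k(g)=\{w^{-1}gw:w\in R^k\}$.*

*(a) If $\Delta$ is nonelementary and $\langle C_N(g)\rangle$ is elementary, then $g\in\Phi(\Delta)$.*

*(b) If $\langle C_N([s,t])\rangle$ is elementary for all $s,t\in R$, then $\Delta$ is elementary.*

*Proof.* (a) The sets $F_k=F(C_k(g))$, for $0\le k\le N$, are nonempty and decreasing. By Lemma 1, $F_k=F_{k+1}$ for some $k<N$. For $s\in R$ we have $s^{-1}C_k(g)s\subset C_{k+1}(g)$, so $sF_k=sF_{k+1}\subset F_k$. Thus $\Delta$ preserves $F_k$. The kernel of its action on $F_k$ is an elementary normal subgroup containing $g$. Apply Lemma 2.

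(b) Suppose that $\Delta$ is nonelementary. By (a), $\Delta/\Phi(\Delta)$ is abelian. The centralizer of the finite group $\Phi(\Delta)$ is then nilpotent of class at most two, and it has finite index. This contradicts (S2). ∎

## 4. Proof of Theorem A

Put $Y_i=Y(\Gamma_i)$ and $\Phi_i=\Phi(\Gamma_i)$, and fix $o\in X$. Let $U$ be the set of isometries that move every point of the finite set $\rho_\infty(S^N)o$ by less than $\mu$. It is a neighbourhood of the identity, and
$$g_i\in\Gamma_i,\quad g_i\to g\in U\quad\Longrightarrow\quad g_i\in\Phi_i\ \text{ for all large } i. \tag{$*$}$$
Indeed, for large $i$ all the elements $\rho_i(w)^{-1}g_i\rho_i(w)$ with $w\in S^N$ move $o$ by less than $\mu$. So (S3) and Lemma 3(a) apply.

*Part (2).* If $\Gamma_\infty$ is not discrete, then for every $m$ there are $m$ distinct elements $\rho_\infty(\gamma_1),\dots,\rho_\infty(\gamma_m)$ in $U$. For large $i$, the $\rho_i(\gamma_j)$ are distinct, and they lie in $\Phi_i$ by $(*)$. Hence $|\Phi_i|\to\infty$. Moreover, $Y_i\ne X$ as soon as $\Phi_i\ne1$.

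*Part (3).* The first assertion is $(*)$ with $g=1$. The second holds because, in a Lie group, nontrivial elements that tend to $1$ have orders tending to infinity.

*Part (1).* Suppose that $\Gamma_\infty$ is elementary. After replacing $\Gamma$ by a subgroup of index at most two, we may assume that $\Gamma_\infty$ fixes a point of $\bar X$. The groups $\Gamma_i$ remain nonelementary, by Lemma 2.

By (S4), some point of $X$ is moved by less than $\mu$ by all the elements
$$\rho_\infty(w^{-1}[s,t]w),\qquad s,t\in S,\ w\in S^N.$$
The same then holds for $\rho_i$ when $i$ is large. By (S3) and Lemma 3(b), $\Gamma_i$ is elementary, a contradiction. ∎

**Remarks.** Since $(*)$ applies to arbitrary sequences $g_i\in\Gamma_i$, parts (1) and (2) also hold for a geometric limit of the $\Gamma_i$. This recovers [K2, Corollary 4.4].

The manifold may also vary with $i$, with $n$ and $a$ fixed. Take for $\rho_\infty$ the action on the ultralimit based at points whose displacements under $S$ are bounded. The proof uses only convergence of displacements and (S4) in the limit space, and (S4) holds in every CAT$(-1)$ space. So the conclusions hold along the ultrafilter.

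## 5. Smallness and semistability

We now work in the setting of Theorem B. Limits, the symbol $o(\cdot)$, and "almost all $i$" refer to $\omega$.

The group $\Gamma$ acts through the $\rho_i$ on the ultraproduct of sets $\prod_\omega P(X_i)$. Let $\mathbf F(B)$ be the fixed set there of $B\subset\Gamma$.

For finite $B$, this is the ultraproduct of the sets $F(\rho_i(B))$. A strict inclusion between two such ultraproducts holds in almost every coordinate, so chains of them have at most $N$ members. For arbitrary $B$, choose a finite $B_0\subset B$ with $\mathbf F(B_0)$ minimal. Then $\mathbf F(B)=\mathbf F(B_0)$. This proves two facts.

**(F1)** A chain of distinct sets $\mathbf F(B)$ has at most $N$ members.

**(F2)** For $H\le\Gamma$, we have $\mathbf F(H)\ne\emptyset$ if and only if each finitely generated subgroup of $H$ has elementary image under $\rho_i$ for almost all $i$.

**Lemma 4.** *$\mathbf F(\Gamma_I)\ne\emptyset$ for every arc $I\subset T$.*

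*Proof.* Represent $I$ by unit-speed geodesics $\sigma_i:[-L_i,L_i]\to X_i$, where $L_i\to\infty$. For $h\in\Gamma_I$, the isometry $\rho_i(h)$ moves the endpoints of $\sigma_i$ by $o(L_i)$. By exponential convergence of geodesics in curvature at most $-1$, there are numbers $\tau_i(h)=o(L_i)$ such that
$$\sup_{|t|\le L_i/2}d\big(\rho_i(h)\sigma_i(t),\ \sigma_i(t+\tau_i(h))\big)\longrightarrow0 .$$
Translations of the parameter commute. Hence, for $h,h'\in\Gamma_I$, the element $\rho_i([h,h'])$ moves $\sigma_i(0)$ by $o(1)$.

Let $H\le\Gamma_I$ be finitely generated. Conjugates of commutators are commutators, so (S3) and Lemma 3(b) show that $\rho_i(H)$ is elementary for almost all $i$. Apply (F2). ∎

**Lemma 5.** *If $H\le\Gamma$ and $\mathbf F(H)\neq\emptyset$, then $\rho(H)$ is virtually solvable.*

*Proof.* First, the derived length of a finitely generated discrete nilpotent group $Q\le\operatorname{Isom}X$ is bounded in terms of $n$. Its torsion subgroup $Q_0$ is finite and embeds in $O(n)$, so it has bounded derived length by Jordan's theorem. A torsion-free subgroup of finite index in $Q$ acts freely and properly on $X\cong\mathbb R^n$. Therefore $Q/Q_0$ has Hirsch length, and hence derived length, at most $n$.

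Now pass to a subgroup of index at most two in $H$, so that $H$ fixes a point $(\xi_i)$ of $\prod_\omega\bar X_i$. Let $G_i$ be the stabilizer of $\xi_i$ in $\Gamma_i$. Enumerate $[H,H]=\{\gamma_1,\gamma_2,\dots\}$, and put
$$M_i=\big\langle\,\{\rho_i(\gamma_1),\dots,\rho_i(\gamma_i)\}\cap[G_i,G_i]\,\big\rangle .$$
By (S4), (S3) and the first paragraph, the $M_i$ have solvable subgroups of bounded index and bounded derived length. So $\prod_\omega M_i$ is virtually solvable.

The $\rho_i$ define a homomorphism $[H,H]\to\prod_\omega M_i$, and its kernel acts trivially on $T$. Thus $\rho([H,H])$ is virtually solvable. So is $\rho(H)$, because virtual solvability is closed under extensions. ∎

Lemmas 4 and 5 prove **Theorem B(1)**.

**Proof of Theorem B(2).** Write $\mathbf F_I=\mathbf F(\Gamma_I)$, let $H_I\le\Gamma$ be the pointwise stabilizer of $\mathbf F_I$, and set
$$\mathbb A_I=\rho(H_I).$$
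This group depends only on $\Gamma_I$, equivariantly under conjugation. We have $\ker\rho\le\Gamma_I\le H_I$ and $\mathbf F(H_I)=\mathbf F_I\ne\emptyset$. By Lemma 5, $\mathbb A_I$ is amenable.

Property (i) is immediate, (ii) holds with index one, and (iv) follows from (F1). For (iii), suppose that $\rho(g)$ conjugates $\mathbb A_I$ into itself. Then $gH_Ig^{-1}\le H_I$, so
$$\mathbf F_I\subset g\mathbf F_I\subset g^2\mathbf F_I\subset\cdots .$$
By (F1), $g\mathbf F_I=\mathbf F_I$. Hence $g$ normalizes $H_I$. ∎

## 6. The splitting

An arc $I$ is *stable* if $\Gamma_{I'}=\Gamma_I$ for all subarcs $I'\subset I$. An action is *stable* if every arc contains a stable arc. We quote two classical theorems about a finitely presented group $\Gamma$.

**Rips–Bestvina–Feighn** [BF, Theorem 9.5]. *If $\Gamma$ has a minimal stable action on a real tree with no global fixed point, then $\Gamma$ splits nontrivially over a group $E$ that has a normal subgroup fixing an arc, with abelian quotient.*

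**Dunwoody's resolution** ([Du]; [DD, Chapter VI]). *If $\Gamma$ acts on a simplicial tree with no inversions and no global fixed point, then $\Gamma$ splits nontrivially as $A*_EB$ or $A*_E$, where $A,B,E$ are finitely generated and $E$ fixes an edge of that tree.*

The first theorem is the usual input even for faithful representations. The additional difficulty here is that our action is not known to be stable. We show that instability itself produces a splitting.

Identify an arc $J$ with an interval of $\mathbb R$. Call $J$ *wandering* if no element of $\Gamma$ maps a subarc of $J$ into $J$ by a nonzero translation.

**Lemma 6.** *Every arc of $T$ contains a stable arc or a wandering arc.*

*Proof.* By (F1), choose a subarc $J$ with $\mathbf F_J$ minimal. Then $\mathbf F_I=\mathbf F_J$ for every subarc $I\subset J$.

Suppose that $J$ is not wandering, so that some $g\in\Gamma$ maps a subarc $I\subset J$ into $J$ by a nonzero translation. Then $g$ is hyperbolic on $T$, and its axis contains $I$. Also
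$$g\mathbf F_J=g\mathbf F_I=\mathbf F_{gI}=\mathbf F_J.$$
We show that $I$ is stable.

Let $h\in\Gamma$ fix a subarc of $I$. Then $h$ fixes $\mathbf F_J$ pointwise, so $H=\langle g,h\rangle$ acts on $\mathbf F_J$ through a cyclic group. Hence $[H,H]$ fixes the nonempty set $\mathbf F_J$ pointwise. By (F2) and Lemma 3(b), $\rho_i(H)$ is elementary for almost all $i$.

Take $x=(x_i)\in I$. Since $d(x,g^2x)=2d(x,gx)>0$, fact (S5) applies for almost all $i$. It shows that $\rho_i(g)$ is loxodromic, that its axis passes within $O(\lambda_i)$ of $x_i$, and that $\rho_i(H)$ preserves this axis.

The ultralimit of these axes is an $H$-invariant line in $T$, which must be the axis of $g$. The element $h$ preserves this line and fixes an arc of it. So it fixes the whole line, and in particular it fixes $I$. ∎

Let $T_0\subset T$ be the minimal invariant subtree. It is the union of the axes of the hyperbolic elements of $\Gamma$.

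**Lemma 7.** *If $T_0$ contains a wandering arc $J$, then $\Gamma$ acts on a simplicial tree, with no inversions and no global fixed point, so that each finitely generated subgroup of an edge stabilizer fixes an arc of $T_0$.*

*Proof.* *Step 1: all but countably many orbits meet $J$ at most twice.* Discard the orbits of the endpoints of the nonempty intersections $J\cap gJ$, including those intersections that are single points.

If $y\ne gy$ are points of $J$ in a remaining orbit, then $g$ maps a neighbourhood of $y$ in $J$ into $J$. It reverses orientation there, because $J$ is wandering. If $y,gy,hgy$ were three distinct points of $J$, then $g$, $h$ and $hg$ would all reverse orientation, which is impossible.

*Step 2: some orbit meets every arc of $T_0$ in a finite set.* Let $K\subset T_0$ be a segment. The set $\{(x,y)\in J\times K:y\in\Gamma x\}$ is a countable union of graphs of partial isometries. Restricting to Borel subsets of their domains makes this union disjoint. Each partial isometry preserves length, so summing over them gives the mass transport identity
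$$\int_J\#(\Gamma x\cap K)\,dx=\int_K\#(\Gamma y\cap J)\,dy\le2\operatorname{length}(K).$$
Thus $\Gamma x\cap K$ is finite for almost every $x\in J$.

Fix $p\in T_0$, and choose one $x$ that works for all the segments $K=[p,sp]$ with $s\in S$. By minimality, every arc of $T_0$ is covered by finitely many translates of these segments. So $\Gamma x$ meets every arc in a finite set.

*Step 3: the dual tree.* Form a bipartite graph $\Sigma$ whose vertices are the points $y\in\Gamma x$ and the components $Z$ of $T_0\setminus\Gamma x$. Join $y$ to $Z$ when $y$ lies in the closure of $Z$.

By Step 2, $\Sigma$ is connected. It has no cycles, since distinct neighbours of $y$ lie in distinct components of $T_0\setminus\{y\}$. The action of $\Gamma$ preserves the two types of vertices, so it has no inversions.

The point $x$ lies on the axis of some hyperbolic element $g$. Every path in $\Sigma$ from $x$ to $g^kx$ passes through $gx,\dots,g^{k-1}x$. So $g$ has unbounded orbits on $\Sigma$, and there is no global fixed point.

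Finally, let $(y,Z)$ be an edge, and pick $z\in Z$. If $h$ fixes this edge, then $[z,hz]\subset Z$ misses $y$. Hence $[y,z]\cap[y,hz]$ is an initial subarc of $[y,z]$, and $h$ fixes it. Finitely many such elements fix a common initial subarc. ∎

**Proof of Theorem B(3).** If $T_0$ contains a wandering arc, take the simplicial tree of Lemma 7. Each of its edge stabilizers $E$ satisfies $\mathbf F(E)\ne\emptyset$, by Lemma 4 and (F2). So $\rho(E)$ is virtually solvable by Lemma 5.

Otherwise, the action on $T_0$ is stable by Lemma 6. Take the Bass–Serre tree of the splitting given by the Rips–Bestvina–Feighn theorem. For each edge stabilizer $E$, Theorem B(1) shows that $\rho(E)$ has a virtually solvable normal subgroup with abelian quotient. So $\rho(E)$ is again virtually solvable.

In both cases, Dunwoody's resolution of the simplicial tree gives the required splitting. ∎
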